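\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\lact}{\triangleright}
\newcommand{\tz}{\tilde z}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\begin{document}

\title[Automorphisms of quantized coordinate algebras]
{Automorphisms of Quantized Coordinate Algebras of Groups and Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

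\begin{abstract}
For $q$ not a root of unity, the algebra automorphisms of $\cO_q(G)$ are
determined for all simply connected semisimple groups $G$, and those of the
quantum flag manifolds $\cO_q(G/L_S)$ for all simple $G$. They are generated by
a torus and by diagram symmetries, together with transpositions in the group
case. The isomorphism problem for both families is solved as well. The proofs
show that an isomorphism respects a small part of the dual coalgebra and is
determined by the induced map of quantum tangent spaces.
\end{abstract}

\maketitle

Quantum algebras tend to have far fewer automorphisms than their classical
limits, but it is usually hard to prove that only the obvious ones exist. After
the first examples of J.~Alev and M.~Chamarie \cite{AC}, this has been done for
$U_q^+(\fg)$ \cite{Y1}, for square quantum matrices \cite{Y2} and for the
homogeneous coordinate rings of quantum Grassmannians \cite{LL}; see also
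\cite{GY2}. Much less is known for the coordinate algebra $\cO_q(G)$ of a
quantum group and for the quantum flag manifolds $\cO_q(G/L_S)\subset\cO_q(G)$.
Hopf algebra automorphisms are accessible through \cite{CM}. To our knowledge
the algebra automorphisms have been found only in rank one, that is, for
$\cO_q(SL_2)$ (see \cite{HaK}) and for Podle\'s' sphere \cite{Kr}.

The higher rank results above concern connected graded algebras. One shows that
an automorphism does not lower degrees, and removes the higher terms by means of
M.~Yakimov's rigidity theorem for quantum tori \cite{Y1}. The relations of
$\cO_q(G)$ and $\cO_q(G/L_S)$ are inhomogeneous, and no such grading is
available.

A substitute is suggested by the work of I.~Heckenberger and S.~Kolb \cite{HK1}
on differential calculi over a quantum Grassmann manifold $B$. They single out
a small subcoalgebra $\overline U$ of the dual coalgebra of $B$, whose coradical
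filtration is dual to the powers of the augmentation ideal. Representation
theory forces the objects to be classified into $\overline U$, where they are
controlled by the primitive elements. The duality was extended to irreducible
flag manifolds in \cite{HK2}.

Here this strategy is applied to algebra isomorphisms. The small coalgebra is a
quantized enveloping algebra $U$ in the group case, and a quotient $\overline U$
of $U$ for an arbitrary flag manifold. Its graded dual is a graded algebra which
contains the given one and has the same completion. A study of one-dimensional
representations shows that every isomorphism respects this completion. It
therefore induces a map of quantum tangent spaces. These maps can be listed, and
Yakimov's argument shows that they determine the isomorphism.

The outcome is that, for simple $G$ of rank $r$ over a field $\kk$,
\[
 \Aut\,\cO_q(G)\cong(\kk^\times)^{2r}\rtimes(\Z_2\times\Aut(I)),\qquad
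 \Aut\,\cO_q(G/L_S)\cong(\kk^\times)^{r}\rtimes\Aut(I,S).
\]
Here $\Aut(I)$ is the symmetry group of the Dynkin diagram and $\Aut(I,S)$ is
the stabilizer of $S\subsetneq I$. Moreover, these algebras determine the
diagram, the subset $S$ and the parameter $q$, up to the obvious identifications.
This is in contrast with the $C^*$-completion of $\cO_q(G)$, which does not
depend on $q\in(0,1)$ \cite{Gi}. Roots of unity are not treated.

Section \ref{tori} contains two facts about quantum tori. The algebras and their
standard isomorphisms are recalled in Section \ref{algebras}. The graded duals
and the completions are studied in Section \ref{dual}, and one-dimensional
representations in Section \ref{chars}. The main results, Theorems \ref{thmG}
and \ref{thmF}, are proved in Section \ref{class}. The relations of the graded
dual of $\overline U$ are derived in Appendix \ref{relations}.

Throughout, $\kk$ is an arbitrary field, all maps are $\kk$-linear, and
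$q,q'\in\kk^\times$ are not roots of unity. Conventions for $U_q(\fg)$ are those
of \cite{Ja}.

\section{Quantum tori}\label{tori}

Let $M$ be a free abelian group of finite rank with an integer valued
alternating form $\Omega$. A \emph{quantum torus} $\T$ is an algebra with a
basis of monomials $\tau^m$, $m\in M$, such that $\tau^0=1$ and
\[
 \tau^m\tau^n=q^{\Omega(m,n)}\tau^n\tau^m\in\kk^\times\tau^{m+n}.
\]
Call a subalgebra $R\subset\T$ \emph{large} if the exponents of the monomials in
$R$ generate $M$. Then $\T$ is the Ore localization of $R$ at these monomials.

An additive map $\deg:M\to\Z$ defines a grading of $\T$. For a graded subalgebra
$R$ let $\hat R$ be the algebra of series $\sum_{d\ge d_0}u_d$ with $u_d\in R_d$.
The next result is a variant of the rigidity theorem of \cite{Y1}, and the cone
argument in its proof is Yakimov's.

\begin{proposition}\label{rigid}
Assume that $\deg$ vanishes on the radical of $\Omega$. Let $R\subset\T$ be a
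graded subalgebra, and let $\theta$ be an automorphism of $\hat R$ such that
$\theta(u)-u\in\hat R_{>d}$ for all $d$ and all $u\in\hat R_{\ge d}$. If $M$ is
generated by those $m$ for which $\tau^m$, $\theta(\tau^m)$ and
$\theta^{-1}(\tau^m)$ lie in $R$, then $\theta=\id$.
\end{proposition}

\begin{proof}
The algebra $R$ is large, and $\theta^{\pm1}$ maps each of its monomials $\tau^m$
into $\tau^m(1+\hat\T_{>0})$. Hence $\theta$ extends to a continuous automorphism
of $\hat\T$. Write $\theta(\tau^m)=\tau^mg_m$ and $\theta^{-1}(\tau^m)=\tau^mh_m$.
Choose a finite generating set $M_0$ of exponents as in the hypothesis. Let
$\mathcal C\subset M\ot\mathbb R$ be the convex cone spanned by the exponents
occurring in $g_m-1$ and $h_m-1$, $m\in M_0$. These are finitely many vectors of
positive degree. It suffices to show that there are none.

Suppose otherwise. The series supported in $\mathcal C$ form an algebra
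$\hat\T_{\mathcal C}$. Those with constant term $1$ form a group normalized by the
monomials, so this group contains $g_m$ and $h_m$ for all $m\in M$. In particular
$\theta$ preserves $\hat\T_{\mathcal C}$. Let $f\in M$ be the primitive vector on
an extremal ray of $\mathcal C$, and put $\zeta=\tau^f$. Discarding all terms off
this ray defines a homomorphism $p:\hat\T_{\mathcal C}\to\kk[[\zeta]]$.

As $\deg f>0$, there is $n\in M$ with $\Omega(f,n)\ne0$. Apply $\theta$ to the
commutation relation of $\tau^f$ and $\tau^n$, cancel the monomials and apply $p$.
This gives
\[
 p(g_f)(q^{\Omega(f,n)}\zeta)\;p(g_n)(\zeta)=p(g_n)(\zeta)\;p(g_f)(\zeta).
\]
Therefore $p(g_f)=1$, and so $p\circ\theta=p$ on $\hat\T_{\mathcal C}$. Now
$\tau^m=\theta(\tau^mh_m)$ yields $p(g_m)p(h_m)=1$. For $m\in M_0$ both factors are
polynomials with constant term $1$, so both equal $1$. This is impossible, since
an extremal ray contains one of the spanning vectors.
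\end{proof}

A \emph{valuation} on a domain is a real valued function $v$ on its nonzero
elements with $v(ab)=v(a)+v(b)$, $v(a+b)\ge\min(v(a),v(b))$ and $v(\kk^\times)=0$.
We put $v(0)=\infty$. For the following observation compare \cite{Ar}.

\begin{lemma}\label{val}
Let $\Omega$ be nondegenerate. Every valuation $v$ on a large subalgebra extends
to $\T$, and $v(\sum c_m\tau^m)=\min\{v(\tau^m)\,|\,c_m\ne0\}$.
\end{lemma}

\begin{proof}
Valuations extend to Ore localizations. Conjugation by monomials preserves $v$,
and the $\tau^m$ are joint eigenvectors with distinct characters. Hence every term
of $u=\sum c_m\tau^m$ is a linear combination of conjugates of $u$, and has value
at least $v(u)$.
\end{proof}

\section{Quantum groups and quantum flag manifolds}\label{algebras}

Let $G$ be a simply connected semisimple group with Lie algebra $\fg$, positive
roots $\Phi^+$ and simple roots $\alpha_i$, $i\in I$. Let $Q\subset P$ be the root
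and weight lattices, $\omega_i$ the fundamental weights, $P^+$ the set of dominant
weights, and $\rho=\sum\omega_i$. Short roots of each simple factor satisfy
$(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

Let $U$ be the Hopf algebra obtained from $U_q(\fg)$ by enlarging the group of the
$K_i$ to $T=\Hom(P,\kk^\times)$, where $K_i(\mu)=q^{(\mu,\alpha_i)}$. Thus
$tE_it^{-1}=t(\alpha_i)E_i$ and $tF_it^{-1}=t(\alpha_i)^{-1}F_i$ for $t\in T$,
\[
 \Delta E_i=E_i\ot1+K_i\ot E_i,\qquad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i,
\]
and $U=U^-\ot\kk T\ot U^+$. The algebra $A=\cO_q(G)\subset U^*$ is spanned by the
matrix coefficients $c_{f,v}:a\mapsto f(av)$ of the finite dimensional modules with
weights in $P$. The simple module of highest weight $\lambda$ is denoted by
$V(\lambda)$.

The formula $(a\lact u)(b)=u(ba)$ makes $U^*$ a $U$-module algebra. We say that
$u\in U^*$ has \emph{left weight} $\mu$ and \emph{right weight} $\nu$ if
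$u(sbt)=s(\mu)u(b)t(\nu)$ for $s,t\in T$. In this way $A$ is graded by the lattice
$\Lambda=\{(\mu,\nu)\in P\times P\,|\,\mu-\nu\in Q\}$.

For $S\subset I$ let $U_S$ be generated by $T$ and the $E_k,F_k$ with $k\in S$. The
corresponding quantum flag manifold is
\[
 B=\cO_q(G/L_S)=\{u\in A\,|\,a\lact u=\vep(a)u\text{ for all }a\in U_S\}.
\]
Its left weights lie in $Q$, and we put $B^+=B\cap\ker\vep$. The following
isomorphisms are called \emph{standard}.

\begin{enumerate}
\item Through the gradings, the torus $\Hom(\Lambda,\kk^\times)$ acts on $A$ and
the torus $\Hom(Q,\kk^\times)$ acts on $B$.
\item An isomorphism of Dynkin diagrams induces an isomorphism of the Hopf
algebras $A$. It maps $B$ onto the algebra belonging to the image of $S$.
\item The assignment $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $t\mapsto t$
defines an involution of $U$ which reverses products and preserves $\Delta$. Its
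dual is an automorphism of $A$, the \emph{transposition}. As $A$ is the tensor
product of the algebras of the simple factors of $G$, each factor can be
transposed separately.
\item The same formulas for $E_i$ and $F_i$, together with $t\mapsto t^{-1}$, define
a Hopf algebra isomorphism between the algebras $U$ for $q$ and for $q^{-1}$. Hence
$\cO_q(G)\cong\cO_{q^{-1}}(G)$ and $\cO_q(G/L_S)\cong\cO_{q^{-1}}(G/L_S)$. These maps
change the sign of all weights.
\item If $G$ is of type $B_n$, $n\ge1$, then $(Q,Q)\subset2\Z$. On modules with
weights in $Q$ the relations for $q$ and $-q$ differ only by the sign of $F_i$ for
the short simple root. Hence $\cO_q(G/L_S)\cong\cO_{-q}(G/L_S)$ by a map preserving
weights.
\end{enumerate}

\section{The graded duals of $U$ and $U/UU_S^+$}\label{dual}

For $\beta,\gamma\in Q^+$ put $X_\beta=(U^-_{-\beta})^*$ and $Y_\gamma=(U^+_\gamma)^*$.
We regard $\xi\in X_\beta$, $\eta\in Y_\gamma$ and $\lambda\in P$ as functionals on
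$U$ by
\[
 \xi(FtE)=\xi(F)\vep(E),\quad \eta(FtE)=\vep(F)\eta(E),\quad
 e^\lambda(FtE)=\vep(F)t(\lambda)\vep(E)
\]
for $F\in U^-$, $t\in T$, $E\in U^+$. Define $x_i\in X_{\alpha_i}$ and
$y_i\in Y_{\alpha_i}$ by $x_i(F_i)=y_i(E_i)=1$. Let $X=\bigoplus X_\beta$ and
$Y=\bigoplus Y_\gamma$, and let $R\subset U^*$ be the span of all products
$\xi\eta e^\lambda$. Such a product is said to be of \emph{type} $(\beta,\gamma)$.
It has left weight $\lambda-\beta$ and right weight $\lambda-\gamma$. The
transposition interchanges $x_i$ and $y_i$ and fixes $e^\lambda$.

The next two lemmata express the quantum Gauss decomposition, cf.~\cite{Jo}.

\begin{lemma}\label{R}
One has $R=X\ot Y\ot\kk[P]$. The algebras $X$ and $Y$ are isomorphic to $U^+$, with
generators $x_i$ and $y_i$ corresponding to $E_i$, and
\begin{equation}\label{Rrel}
 x_iy_j=y_jx_i,\qquad e^\lambda x_i=q^{(\lambda,\alpha_i)}x_ie^\lambda,\qquad
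 e^\lambda y_i=q^{(\lambda,\alpha_i)}y_ie^\lambda.
\end{equation}
Moreover $E_i\lact\xi=E_i\lact e^\lambda=0$, $E_i\lact y_j=\delta_{ij}$ and
\begin{equation}\label{Fact}
 F_i\lact\xi=e^{-\alpha_i}\xi^{(i)},\qquad
 F_i\lact u=\frac{uy_i-y_i(K_i^{-1}\lact u)}{q_i-q_i^{-1}}
\end{equation}
for $\xi\in X$ and $u\in Y\kk[P]$, where $\xi^{(i)}(F)=\xi(FF_i)$.
\end{lemma}

\begin{proof}
The form of the coproduct shows that $\xi\eta=\eta\xi$ and
\[
 (e^\lambda\xi\eta)(FtE)=q^{(\lambda,\gamma)}\xi(F)t(\lambda)\eta(E)
 =q^{(\lambda,\beta+\gamma)}(\xi\eta e^\lambda)(FtE).
\]
The nondegenerate pairing of $U^-$ and $U^+$ \cite[6.12, 8.30]{Ja} identifies $X$
with the opposite algebra of $U^+$. The Serre relations are invariant under
reversal, so $X\cong U^+$. Transposition gives $Y\cong U^+$.

The formulas for the action follow by evaluation, except for the last one in the
case $u\notin\kk[P]$. The difference $D$ of its two sides satisfies
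$D(uu')=D(u)(K_i^{-1}\lact u')+uD(u')$ and vanishes on $\kk[P]$. The element $D(y_j)$
is of type $(0,\alpha_i+\alpha_j)$. Applying $D$ to the last relation in \eqref{Rrel}
gives $q^{(\lambda,\alpha_j+\alpha_i)}D(y_j)=q^{(\lambda,\alpha_j-\alpha_i)}D(y_j)$
for all $\lambda$. Hence $D=0$.
\end{proof}

Restriction of functionals to $U_{\{i\}}$ annihilates $x_j$ and $y_j$ for $j\ne i$.
Let $A^{(i)}\subset\kk[x_i,y_i]\ot\kk[P]$ be the image of $A$. Let $d_i=c_{f,v}\in A$,
where $v$ is a lowest weight vector of weight $-\omega_i$ in a simple module and
$f$ is the dual weight functional. Evaluation shows that $d_i$ restricts to
\begin{equation}\label{di}
 e^{-\omega_i}+\kappa\,x_iy_ie^{\alpha_i-\omega_i}\qquad\text{with }\kappa\ne0.
\end{equation}

\begin{lemma}\label{AinR}
\begin{enumerate}
\item $A\subset R$, and every $u\in R$ satisfies $ue^{n\rho}\in A$ for $n\gg0$.
\item For $0\ne\ell\in\kk x_i+\kk y_i$ one has $\ell e^\lambda\in A$ if and only if
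$\lambda-\omega_i\in P^+$.
\item If $x_i^me^\lambda$ or $y_i^me^\lambda$ lies in $A^{(i)}$, then
$m\le\langle\lambda,\alpha_i^\vee\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in (1) is clear. Let $v_\lambda\in V(\lambda)$ be a highest weight
vector. Then $e^\lambda\xi$ is of the form $c_{f,v_\lambda}$ if $\xi$ vanishes on the
annihilator of $v_\lambda$ in $U^-$. For fixed $\xi$ this holds once all
$\langle\lambda,\alpha_i^\vee\rangle$ are large. With its transpose, this proves (1).

In (2) and (3) the weight grading and transposition reduce us to $u=x_i^me^\lambda$.
This is a highest weight vector of weight $\lambda$ for $\lact$, and
$F_i^m\lact u\ne0$. If it is a matrix coefficient of a finite dimensional module of
$U$, or of $U_{\{i\}}$, then it generates such a module. This gives the stated
conditions. The converse in (2) follows from the first paragraph.
\end{proof}

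Let $R_S\subset R$ be the algebra of $U_S$-invariants. Its elements are functionals
on the coalgebra $\overline U=U/UU_S^+$, where $U_S^+=U_S\cap\ker\vep$, and
$B=A\cap R_S$. For $\beta\in Q$ let $|\beta|$ be the sum of its coefficients at the
$\alpha_j$, $j\notin S$. Give an element of type $(\beta,\gamma)$ the \emph{degree}
$|\beta|+|\gamma|$. In statements about $A$ the degree refers to $S=\emptyset$. By
Lemma \ref{R}, $R_S$ is graded by the left weight together with the coefficients of
the $\alpha_j$, $j\notin S$, in $\gamma$. We call this the \emph{fine grading}. It
refines the grading by degree.

Put $\Phi_1=\{\beta\in\Phi^+\,|\,|\beta|=1\}$ and $Q_S^+=\sum_{k\in S}\mathbb N_0\alpha_k$.
For $j\notin S$ the roots in $\Phi_1\cap(\alpha_j+Q_S^+)$ are the weights of a simple
module of the Levi subalgebra, with lowest weight $\alpha_j$. The following is
proved in Appendix \ref{relations}.

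\begin{proposition}\label{RS}
\begin{enumerate}
\item $R_S$ is generated by its part of degree one. This part has a basis
$x_\beta,\tz_\beta$, $\beta\in\Phi_1$, of left weights $-\beta$ and $\beta$. The
elements $x_\beta$ and $\tz_\beta$ are sums of elements whose types lie in
$(\alpha_j+Q_S^+)\times Q_S^+$ and $Q_S^+\times(\alpha_j+Q_S^+)$, respectively, where
$\beta\in\alpha_j+Q_S^+$.
\item The products $x_\beta\tz_\gamma$ are linearly independent, and
\begin{equation}\label{cross}
 \tz_\gamma x_\beta=q^{(\beta,\gamma)}x_\beta\tz_\gamma
 +\sum_\delta c^\delta_{\beta\gamma}\,x_{\beta+\delta}\tz_{\gamma+\delta}.
\end{equation}
The sum runs over all $\delta\in Q_S^+\setminus\{0\}$ with
$\beta+\delta,\gamma+\delta\in\Phi_1$. If such a $\delta$ is a simple root, then
$c^\delta_{\beta\gamma}\ne0$.
\item $R_S$ is a large subalgebra of a quantum torus $\T_S$ with nondegenerate form,
whose monomials are homogeneous for the fine grading.
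\end{enumerate}
\end{proposition}

In particular $R=R_\emptyset\ot\kk[P]$ is a large graded subalgebra of the quantum
torus $\T=\T_\emptyset\ot\kk[P]$. By \eqref{Rrel}, central monomials of $\T$ have
degree zero.

Part (2) of the next proposition extends the duality of \cite{HK1}, \cite{HK2} to all
flag manifolds.

\begin{proposition}\label{compl}
Let $\fm=A\cap R_{>0}$. For all $n\ge1$ the inclusions induce isomorphisms
\begin{enumerate}
\item $A/\fm^n\cong R/R_{\ge n}$,
\item $B/(B^+)^n\cong R_S/(R_S)_{\ge n}$.
\end{enumerate}
Moreover, $B$ is a large subalgebra of $\T_S$.
\end{proposition}

\begin{proof}
Let $C\subset A$ and $R_C\subset R$ consist of the elements annihilated by all
$E_k,F_k$, $k\in S$. Their right weights lie in $P_S=\sum_{j\notin S}\Z\omega_j$, and
$R_C=\bigoplus_{\mu\in P_S}R_Se^\mu$. Write $C=\bigoplus C_\mu$ accordingly, so that
$C_0=B$. For $S=\emptyset$ one has $C=A$ and $R_C=R$. Put
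$\lambda=\sum_{j\notin S}\omega_j$.

We claim that $u'=ue^{n\lambda}$ lies in $C$ for $u\in R_C$ and $n\gg0$. Choose $n$
with $ue^{n\rho}\in A$. For $j\notin S$ the element $e^{n(\lambda-\rho)}$ is annihilated
by $F_j$ and fixed by $K_j$. Hence all $F_i$ act nilpotently on $u'$. Also $U^+\lact u'$
is finite dimensional. Thus $U\lact u'$ is a finitely generated integrable module with
weights bounded above, and so it is finite dimensional. As $u'(b)=(b\lact u')(1)$, the
claim follows.

Consequently $R_C$ is the Ore localization of $C$ at the powers of $e^\lambda$. Let
$J=(R_C)_{>0}$ and $\fm_C=C\cap J$. Since $e^{\omega_j},d_j\in C$ for $j\notin S$, one
has $C/\fm_C=\kk[P_S]=R_C/J$. Hence $e^\lambda$ is invertible modulo $\fm_C^n$, and the
projection $C\to C/\fm_C^n$ extends to $R_C$. The extension maps $J$ into
$\fm_C/\fm_C^n$, so it annihilates $J^n$. It thus induces an inverse of the map
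$C/\fm_C^n\to R_C/J^n$. By Proposition \ref{RS}(1), $J^n=(R_C)_{\ge n}$. For
$S=\emptyset$ this proves (1).

The antipode axiom, applied to $e^{\omega_j}$ and $d_j$, shows that $1\in C_{-\mu}C_\mu$
for $\mu=\pm\omega_j$. Hence this holds for all $\mu\in P_S$. Inserting these
decompositions of $1$ into products, one finds that the part of right weight zero of
$\fm_C^n$ is $(B^+)^n$. This proves (2).

Finally let $v\in V(\lambda^*)$ be a lowest weight vector, where $\lambda^*$ is chosen
so that $v$ has weight $-\lambda$. Let $f$ be dual to the highest weight vector. Then
$c=c_{f,v}$ lies in $C_{-\lambda}\cap Y_{\lambda+\lambda^*}e^{\lambda^*}$, and
$F_i\lact c=0$ for all $i$. By \eqref{Rrel} and \eqref{Fact},
\[
 cx_i=q^{(\lambda^*,\alpha_i)}x_ic,\qquad
 c\,y_ie^{\alpha_i}=q^{-(\lambda^*,\alpha_i)}y_ie^{\alpha_i}c.
\]
So $b=e^\lambda c\in B$ commutes up to a scalar with each element of $R_S$ which is
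homogeneous for the fine grading. As the form of $\T_S$ is nondegenerate, $b$ is a
multiple of a monomial. For every monomial $u\in R_S$ the element $ub^n$ is a multiple
of $ue^{n\lambda}c^n$, which lies in $B$ for $n\gg0$. Hence $B$ is large.
\end{proof}

\section{One-dimensional representations}\label{chars}

The first lemma is known, see \cite{Jo}. We include a short proof.

\begin{lemma}\label{charA}
Every algebra homomorphism $\chi:A\to\kk$ is evaluation at an element of $T$. Hence
$\fm$ is the intersection of the kernels of these homomorphisms.
\end{lemma}

\begin{proof}
The formula $f(gv)=\chi(c_{f,v})$ defines invertible operators $g$ on all finite
dimensional modules. They commute with module maps and act as $g\ot g$ on tensor
products. By \cite[7.3]{Ja} there are module isomorphisms $\check R:V\ot W\to W\ot V$
which send a product $v\ot w$ of weight vectors to a nonzero multiple of
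$\Theta(w\ot v)$. Here $\Theta\in\prod_\beta U^-_{-\beta}\ot U^+_\beta$ begins with
$1\ot1-\sum_i(q_i-q_i^{-1})F_i\ot E_i$.

Take $V=W=V(\rho)$ with highest weight vector $v_\rho$. Then
$\check R(v_\rho\ot W)\subset W\ot v_\rho$, so $v=gv_\rho$ also satisfies
$\check R(v\ot W)\subset W\ot v$. Write $\check R(v\ot v_\rho)=\Theta(v_\rho\ot v')$. The
components along $v_\rho$ and $F_iv_\rho$ in the first factor give $v'\in\kk^\times v$
and $E_iv'\in\kk v$. As $E_i$ is nilpotent, $v$ is a highest weight vector. Hence
$\chi(e^\rho)\ne0$, and $\chi$ extends to the localization $R$. By \eqref{Rrel} it
annihilates all $x_i$ and $y_i$.
\end{proof}

From now on primes refer to a second set of data $G',S',q'$.

\begin{lemma}\label{charB}
Every algebra isomorphism $\phi:B\to B'$ preserves the counit.
\end{lemma}

\begin{proof}
The lowest degree in $R'_{S'}$ is a valuation on $B'$. Its pullback $v$ to $B$ satisfies
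$v(b-\vep(\phi b))>0$ for all $b\in B$. By Proposition \ref{compl} and Lemma \ref{val},
the monomial $1$ does not occur in $b-\vep(\phi b)$. So $\vep(\phi b)$ is the constant
term of $b$ in $\T_S$. The case $\phi=\id$ shows that the same is true for $\vep(b)$.
\end{proof}

Together with Proposition \ref{compl} this gives the following.

\begin{cor}\label{tangent}
Every isomorphism $\phi:A\to A'$ extends to a filtered isomorphism $\hat R\to\hat R'$,
and so induces a graded isomorphism $\psi:R\to R'$. Likewise, every isomorphism
$B\to B'$ extends to $\hat R_S\to\hat R'_{S'}$ and induces a graded isomorphism
$\psi:R_S\to R'_{S'}$.
\end{cor}

We call $\psi$ the \emph{tangent map} of $\phi$. It is determined by its components of
degree at most one.

\section{Classification}\label{class}

\begin{theorem}\label{thmG}
Let $G$ and $G'$ be simply connected semisimple groups of positive rank.
\begin{enumerate}
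\item The algebras $\cO_q(G)$ and $\cO_{q'}(G')$ are isomorphic if and only if
$G\cong G'$ and $q'=q^{\pm1}$.
\item If $G$ has $s$ simple factors, then
\[
 \Aut\,\cO_q(G)=\Hom(\Lambda,\kk^\times)\rtimes(\Z_2^s\rtimes\Aut(I)),
\]
where $\Z_2^s$ is generated by the transpositions of the factors.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi:A\to A'$ be an isomorphism with tangent map $\psi$.

\step{1} \textit{Reduction to the case $A'=A$ and $\psi(e^\lambda)=e^\lambda$.}
In degree zero $\psi$ preserves units, so $\psi(e^\lambda)=t(\lambda)e^{\sigma\lambda}$
with $t\in T$ and an isomorphism $\sigma:P\to P'$. For $\delta\in Q^+$ let $R[\delta]$
be the span of the elements of all types $(\beta,\gamma)$ with $\beta+\gamma=\delta$.
These are the joint eigenspaces for conjugation by the $e^\lambda$. Hence
$\psi(R[\delta])=R'[\pi\delta]$ for an isomorphism of monoids $\pi:Q^+\to Q'^+$, and
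\begin{equation}\label{sigmapi}
 q'^{(\sigma\lambda,\pi\delta)}=q^{(\lambda,\delta)}.
\end{equation}
The ranks of the free $\kk[P]$-modules $R[\delta]$ have the generating series
$\prod_{\alpha\in\Phi^+}(1-z^\alpha)^{-2}$. Therefore $\pi(\Phi^+)=\Phi'^+$, and $\pi$ is
an isomorphism of Dynkin diagrams. For a short simple root $\delta$, equation
\eqref{sigmapi} shows that $q$ and $q'$ generate the same infinite cyclic group. So
$q'=q^{\pm1}$, and (1) follows.

After composition with standard isomorphisms we may assume $A'=A$, $\pi=\id$ and $t=1$.
Then $\sigma=\id$ by \eqref{sigmapi}.

\step{2} \textit{$\phi$ is the restriction of $\psi$.}
Consider the automorphism $\theta=\psi^{-1}\phi$ of $\hat R$. Let $u\in R$ be a monomial
of $\T$. For $n\gg0$ both $ue^{n\rho}$ and $\psi(ue^{n\rho})=\psi(u)e^{n\rho}$ lie in $A$,
by Lemma \ref{AinR}(1). Then $\theta^{\pm1}(ue^{n\rho})\in R$. The exponents of these
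monomials generate the lattice of $\T$, so $\theta=\id$ by Proposition \ref{rigid}. In
particular $\psi(A)=A$.

\step{3} \textit{One has $\psi(x_i)=\ell_ie^{\mu_i}$ and $\psi(y_i)=\ell_i'e^{\nu_i}$ with
$\ell_i,\ell_i'\in\kk x_i+\kk y_i$.}
The elements $\psi(x_i),\psi(y_i)$ form a basis of the right $\kk[P]$-module $R[\alpha_i]$.
Suppose first that $i$ has a neighbor $j$ in the diagram. Write $\psi(x_i)=x_ia+y_ib$ and
$\psi(y_j)=x_ja'+y_jb'$ with $a,b,a',b'\in\kk[P]$. These two elements commute, whereas
$x_ix_j,x_jx_i$ and $y_iy_j,y_jy_i$ are linearly independent. Hence $aa'=bb'=0$, that is,
$b=a'=0$ or $a=b'=0$. The same applies to $\psi(y_i)$ and $\psi(x_j)$. So on each connected
component with more than one vertex, $\psi$ either preserves all the modules $x_i\kk[P]$
and $y_i\kk[P]$ or interchanges them for all $i$. The coefficients are then units of
$\kk[P]$, as claimed.

If $i$ is isolated, then $x_i$ and $y_i$ are central in $XY$ and normal in $R$. So
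$u=\psi(x_i)=\sum_\mu u_\mu e^\mu$, with $u_\mu\in\kk x_i+\kk y_i$, is normal. For $l\in I$
write $ux_l=u'u$. The domain $R$ is graded by the exponents $\mu\in P$. Comparing the
extreme exponents for a total order on $P$ gives $u'\in XY$. Then
$u'=q^{(\mu,\alpha_l)}x_l$ for every $\mu$ with $u_\mu\ne0$. As $l$ is arbitrary, only one
$\mu$ occurs. The same argument applies to $\psi(y_i)$.

\step{4} \textit{Conclusion.}
By Step 2 and Lemma \ref{AinR}(2), the elements
$\psi(x_ie^{\omega_i})=\ell_ie^{\omega_i+\mu_i}$ and
$\psi^{-1}(\ell_ie^{\omega_i})=x_ie^{\omega_i-\mu_i}$ lie in $A$. By the same lemma
$\pm\mu_i\in P^+$, so $\mu_i=0$. Similarly $\nu_i=0$.

Now $\psi$ acts on $A^{(i)}$. Applying $\psi-\id$ to \eqref{di} gives
\[
 (\ell_i\ell_i'-x_iy_i)\,e^{\alpha_i-\omega_i}\in A^{(i)}.
\]
The monomials $x_i^2$, $x_iy_i$ and $y_i^2$ have different weights. None of them,
multiplied by $e^{\alpha_i-\omega_i}$, lies in $A^{(i)}$. For the squares this is Lemma
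\ref{AinR}(3). For $x_iy_i$ it follows from \eqref{di}, since $e^{-\omega_i}\notin A^{(i)}$.
Hence $\ell_i\ell_i'=x_iy_i$.

After transposing some simple factors we thus have $\psi(x_i)=c_ix_i$ and
$\psi(y_i)=c_i^{-1}y_i$ with $c_i\in\kk^\times$. This is the action of the character
$(\mu,\nu)\mapsto c(\nu-\mu)$ of $\Lambda$, where $c(\alpha_i)=c_i$. So every automorphism
is a product of standard ones. The group in (2) acts faithfully, as one sees on the
generators of $R$.
\end{proof}

\begin{cor}
Let $n\ge2$, let $D$ be the quantum determinant, and put $\Gamma=\Z_2$ for $n=2$ and
$\Gamma=\Z_2\times\Z_2$ for $n\ge3$. Then
\[
 \Aut\,\cO_q(GL_n)\cong\bigl((\kk^\times\times\Z)^{2n-2}\rtimes\Gamma\bigr)
 \rtimes\Aut\,\kk[D^{\pm1}].
\]
\end{cor}

\begin{proof}
By \cite{LeS}, $\cO_q(GL_n)\cong\cO_q(SL_n)\ot\kk[D^{\pm1}]$. The center is $\kk[D^{\pm1}]$,
because $R$ has center $\kk$ by \eqref{Rrel}. An automorphism which fixes $D$ is described
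by Theorem \ref{thmG} over the field $\kk(D)$. An element of $\Hom(\Lambda,\kk(D)^\times)$
maps $\cO_q(GL_n)$ onto itself if and only if its values lie in $\kk^\times D^\Z$.
\end{proof}

\begin{theorem}\label{thmF}
Let $G$ and $G'$ be simple, $S\subsetneq I$ and $S'\subsetneq I'$.
\begin{enumerate}
\item The algebras $\cO_q(G/L_S)$ and $\cO_{q'}(G'/L_{S'})$ are isomorphic if and only if
some isomorphism of Dynkin diagrams maps $S$ onto $S'$, and either $q'=q^{\pm1}$, or
$q'=-q^{\pm1}$ and $G$ is of type $B_n$, $n\ge1$.
\item $\Aut\,\cO_q(G/L_S)=\Hom(Q,\kk^\times)\rtimes\Aut(I,S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $k\in S$ is joined by a path to a vertex outside $S$. So there is $\beta\in\Phi_1$
with $\beta+\alpha_k\in\Phi_1$. In particular $\Phi_1$ generates $Q$, and the group in (2)
acts faithfully on the part of degree one of $R_S$. Let $\phi:B\to B'$ be an isomorphism
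with tangent map $\psi$.

\step{1} \textit{If $B'=B$ and all $x_\beta,\tz_\beta$ are eigenvectors of $\psi$, then
$\phi\in\Hom(Q,\kk^\times)$.}
Let $a_\beta$ and $b_\beta$ be the eigenvalues. By Proposition \ref{RS}(2),
$a_{\beta+\alpha_k}b_{\gamma+\alpha_k}=a_\beta b_\gamma$ whenever $k\in S$ and all four roots
lie in $\Phi_1$. So $a_\beta/a_{\beta+\alpha_k}=b_{\gamma+\alpha_k}/b_\gamma$ depends only on
$k$. After composition with an element of $\Hom(Q,\kk^\times)$ we may assume that
$a_\beta=1$ for all $\beta$, and that $b_\gamma=c_j$ for $\gamma\in\alpha_j+Q_S^+$.

Now $\psi$ is the restriction of the automorphism of $R$ which multiplies $y_j$ by $c_j$ for
$j\notin S$ and fixes the other generators. It acts by a character of the fine grading, so
it rescales the monomials of $\T_S$. Since $B$ is large, Proposition \ref{rigid} applies to
$\psi^{-1}\phi$ and shows that $\phi=\psi|_B$. For $j\notin S$ the element
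$u=x_je^{\omega_j}d_j$ lies in $B$. By \eqref{di}, $\psi(u)-c_ju$ restricts to
$(1-c_j)x_j\in A^{(j)}$. Hence $c_j=1$ by Lemma \ref{AinR}(3).

\step{2} \textit{There is an isomorphism $\sigma:Q\to Q'$ such that $\psi$ maps left weight
$\mu$ to left weight $\sigma\mu$.}
Choose an injective additive map $h:Q'\to\mathbb R$. For $0\ne u\in R_S$ let $v_\pm(u)$ be
the minimum of $\pm h$ on the left weights occurring in $\psi(u)$. These are valuations on
$R_S$. By Lemma \ref{val} they are invariant under $\Hom(Q,\kk^\times)$. The preimage under
$\psi$ of the weight space of weight $\mu'$ is given by the inequalities
$v_\pm\ge\pm h(\mu')$, so it is invariant as well. In degree one all weight spaces are
lines. Hence $\psi$ permutes these lines according to a bijection
$\sigma:\pm\Phi_1\to\pm\Phi_1'$.

For $t'\in\Hom(Q',\kk^\times)$, Step 1 applies to $\phi^{-1}t'\phi$. It shows that
$t'\circ\sigma$ extends to a character of $Q$. Thus $\sigma$ preserves all linear relations,
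and the same holds for $\sigma^{-1}$.

\step{3} \textit{Either $\sigma\Phi_1=\Phi_1'$ or $\sigma\Phi_1=-\Phi_1'$.}
Define the \emph{depth} of $\beta\in\Phi_1$ as the height of $\beta^{\max}-\beta$, where
$\beta^{\max}$ is the highest root in $\Phi_1\cap(\beta+Q_S^+)$. Let $\mathcal F_d$ be the span
of the $x_\beta\tz_\beta$ with $\beta$ of depth less than $d$. Let $N_\beta$ be the span of
$x_\beta\tz_\beta$ and $\tz_\beta x_\beta$. By Proposition \ref{RS}(2), the image of $N_\beta$
modulo $\mathcal F_d$ has dimension $0$, $1$ or $2$ according as the depth of $\beta$ is less
than, equal to or greater than $d$. So $\mathcal F_{d+1}$ is the sum of those $N_\beta$ whose
image has dimension at most one.

By Step 2, $\psi$ maps the spaces $N_\beta$ onto the corresponding spaces for $B'$. By
induction $\psi(\mathcal F_d)=\mathcal F_d'$, and depths are preserved. For $\beta$ of depth
$d$ one has $\tz_\beta x_\beta\equiv q^{(\beta,\beta)}x_\beta\tz_\beta\not\equiv0$ modulo
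$\mathcal F_d$. Therefore
\[
 q^{(\beta,\beta)}=q'^{\pm(\sigma\beta,\sigma\beta)}\qquad\text{if }\sigma\beta\in\pm\Phi_1'.
\]
As $q$ is not a root of unity, only one sign occurs. If $q'=q$, it is the upper one. In
general we may assume that it is the upper one, after composition with the standard
isomorphism which inverts $q'$.

\step{4} \textit{Conclusion.}
Now $\psi(x_\beta)$ and $\psi(\tz_\beta)$ are multiples of $x_{\sigma\beta}$ and
$\tz_{\sigma\beta}$. Compare the relations \eqref{cross} for $B$ and $B'$. The first terms give
\begin{equation}\label{forms}
 q^{(\mu,\nu)}=q'^{(\sigma\mu,\sigma\nu)}\qquad\text{for all }\mu,\nu\in Q.
\end{equation}
The terms with $\delta=\alpha_k$ give $\sigma\alpha_k\in Q_{S'}^+$ for $k\in S$. By symmetry
$\sigma Q_S^+=Q_{S'}^+$, so $\sigma$ matches the simple roots of $S$ and $S'$. The other
simple roots are the minimal elements of $\Phi_1$ for the order defined by $Q_S^+$, so they
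are matched as well.

By \eqref{forms} the two forms are proportional. Hence $\sigma$ is an isomorphism of Dynkin
diagrams, and therefore an isometry. The values of the form on $Q$ generate $2\Z$ in type
$B_n$ and $\Z$ otherwise. So \eqref{forms} gives $q'=q$, or $q'=-q$ in type $B_n$. Together
with Section \ref{algebras} this proves (1). After composition with standard isomorphisms
we have $B'=B$ and $\sigma=\id$, and Step 1 proves (2).
\end{proof}

For example, the automorphism group of the quantum Grassmann manifold of $r$-planes in
$N$-space studied in \cite{HK1} is $(\kk^\times)^{N-1}$, extended by $\Z_2$ if $N=2r\ge4$.

\appendix
\section{Relations of $R_S$}\label{relations}

Here Proposition \ref{RS} is proved. The index $k$ always lies in $S$.

The elements of $R$ of right weight zero form the algebra $X\ot Z$, where $Z$ is generated by
the $z_i=y_ie^{\alpha_i}$. The rescaling $\eta\mapsto q^{(\gamma,\gamma)/2}\eta e^\gamma$ is an
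isomorphism $Y\to Z$, so $Z\cong U^+$ with $z_i$ corresponding to $E_i$. For $\xi\in X_\beta$ and
$z\in Z_\gamma$ one has $z\xi=q^{(\beta,\gamma)}\xi z$. Put
\[
 \ad_kz=z_kz-q^{(\alpha_k,\gamma)}zz_k,\qquad
 \ad_k'\xi=x_k\xi-q^{-(\alpha_k,\beta)}\xi x_k.
\]
Let $X_S$ and $Z_S$ be generated by the $x_k$ and the $z_k$, respectively.

\step{1} \textit{Root vectors.}
A reduced expression of the longest Weyl group element gives root vectors $z_\beta$ and a PBW
basis of $Z$ \cite[8.24]{Ja}. If $\beta$ precedes $\beta'$, then
\begin{equation}\label{LS}
 z_\beta z_{\beta'}-q^{(\beta,\beta')}z_{\beta'}z_\beta
\end{equation}
is a polynomial in the root vectors strictly between them \cite{LS}, \cite[I.6.10]{BG}.
Choose an expression which begins with one for the longest element of the parabolic subgroup
of $S$. Let $\beta_1,\dots,\beta_n$ be the remaining roots, and let $Z^S$ be generated by the
$z_{\beta_l}$. Then $Z=Z^S\ot Z_S=Z_S\ot Z^S$.

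Without changing the $z_{\beta_l}$, one can arrange that any given $\alpha_k$ immediately
precedes $\beta_1$. Hence
\begin{equation}\label{adflag}
 \ad_kz_{\beta_l}\in\kk\langle z_{\beta_1},\dots,z_{\beta_{l-1}}\rangle,
\end{equation}
and $Z^S$ is stable under all $\ad_k$. Let $Z'\subset Z^S$ be generated by the iterated images
of the $z_j$, $j\notin S$, under the $\ad_k$. Then $Z'Z_S$ is a subalgebra containing all $z_i$,
so $Z'=Z^S$. Thus $Z^S$ is generated by the $z_\gamma$, $\gamma\in\Phi_1$. These span a
$U_S$-module under the adjoint action, with one-dimensional weight spaces. So
$\ad_kz_\gamma\ne0$ whenever $\gamma+\alpha_k\in\Phi_1$.

Let $X^S$ and $x_\beta$ be the images of $Z^S$ and $z_\beta$ under the anti-isomorphism
$z_i\mapsto x_i$. They have the corresponding properties with respect to the $\ad_k'$, and
$X=X^S\ot X_S$.

\step{2} \textit{Invariants.}
By Lemma \ref{R}, the joint kernel of the $E_k\lact$ in $Z$ is a subalgebra which contains the
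$z_j$, $j\notin S$, and is stable under the $\ad_k$. So it contains $Z^S$. It meets $Z_S$ in $\kk$,
and therefore equals $Z^S$. In the same way all $F_k\lact$ annihilate $X^S$. From \eqref{Fact}
one obtains
\[
 F_k\lact(\xi z)=e^{-\alpha_k}\bigl(\xi^{(k)}z-\kappa_kq^{(\alpha_k,\beta)}\xi\,\ad_kz\bigr),
 \qquad \kappa_k=\frac{q_k^2}{q_k-q_k^{-1}}.
\]
It follows that $R_S=X^S\ot\tilde Z$, where $\tilde Z=R_S\cap X_SZ^S$.

Identify $\xi z\in X_SZ^S$ with the map $F\mapsto q^{-(\beta,\beta)/2}\xi(F)z$ on the algebra
generated by the $F_k$. Then $\tilde Z$ consists of the maps $u$ with
$u(FF_k)=q_k^{-1}\kappa_k\,\ad_k\,u(F)$. The $\ad_k$ satisfy the Serre relations. They are
jointly locally nilpotent, because the parts of $Z^S$ of fixed degree are finite dimensional.
Hence for each $z\in Z^S$ there is exactly one solution with $u(1)=z$. It has the form
\[
 \tz=z+\sum_k\kappa_k\,x_k\,\ad_kz+\cdots.
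\]
The omitted terms are multiples of $x_{k_1}\cdots x_{k_m}\ad_{l_1}\cdots\ad_{l_m}z$, where $m\ge2$
and $(l_1,\dots,l_m)$ is a permutation of $(k_1,\dots,k_m)$. The inverse of $z\mapsto\tz$ is the
homomorphism which sends all $x_k$ to zero. So $\tilde Z\cong Z^S$, and part (1) follows.

\step{3} \textit{Cross relations.}
The projection $X^S\ot X_S\ot Z\to X^S\ot Z$ given by the counit of $X_S$ maps $\xi\tz$ to $\xi z$.
For $\xi\in X^S$ it maps $x_{k_1}\cdots x_{k_m}\xi$ to $\ad'_{k_1}\cdots\ad'_{k_m}\xi$. Applying it to
$\tz\xi\in R_S$ gives
\begin{equation}\label{crossall}
 \tz\xi=q^{(\beta,\gamma)}\xi\tz
 +\sum_k\kappa_kq^{(\beta,\gamma+\alpha_k)}(\ad_k'\xi)\,\widetilde{\ad_kz}+\cdots
\end{equation}
for $\xi\in X^S_\beta$ and $z\in Z^S_\gamma$. The omitted terms are multiples of
$(\ad'_{k_1}\cdots\ad'_{k_m}\xi)(\ad_{l_1}\cdots\ad_{l_m}z)^\sim$ with indices as in Step 2. This
proves part (2).

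\step{4} \textit{The quantum torus.}
We use the following result of K.~R.~Goodearl and M.~Yakimov \cite[Section 4]{GY1}. Let
$\kk[a_1][a_2;\sigma_2,\delta_2]\cdots[a_N;\sigma_N,\delta_N]$ be an iterated Ore extension which is
graded by a lattice, with homogeneous $a_l$. Assume that each $\delta_l$ is locally nilpotent.
Assume also that each $\sigma_l$ is the action of a character of the lattice whose eigenvalue on
$a_l$ is not a root of unity, where $\sigma_1$ is any such character. Then the algebra contains $N$
homogeneous elements which generate a quantum torus containing it. Up to a change of basis of the
exponents, the commutation scalars of this torus are the eigenvalues of $\sigma_l$ on $a_m$, $m<l$.

Take the fine grading and the generators
$x_{\beta_1},\dots,x_{\beta_n},\tz_{\beta_1},\dots,\tz_{\beta_n}$. The ordered monomials form a basis
of $R_S$. By \eqref{LS}, \eqref{adflag} and \eqref{crossall}, $R_S$ is an iterated Ore extension. For
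both $x_{\beta_l}$ and $\tz_{\beta_l}$ the automorphism $\sigma$ multiplies left weight $\mu$ by
$q^{-(\beta_l,\mu)}$.

The elements on which the corresponding $\delta$ acts nilpotently form a subalgebra, since $\sigma$
and $\delta$ commute up to a scalar. By \eqref{LS} and descending induction, this subalgebra contains
the earlier generators of the same kind. In the case of $\tz_{\beta_l}$ it also contains every
$\xi\in X^S_\beta$. This follows from \eqref{adflag} and \eqref{crossall} by descending induction on
the height of $\beta$ for fixed $|\beta|$. So the theorem applies.

Put $\Gamma_{lm}=(\beta_l,\beta_m)$ and $\Sigma_{lm}=\operatorname{sgn}(l-m)\Gamma_{lm}$. The form of
the torus has the matrix
\[
 \begin{pmatrix}\Sigma&-\Gamma\\ \Gamma&-\Sigma\end{pmatrix}.
\]
A vector $(a,b)$ in its kernel satisfies $(\Gamma+\Sigma)(a-b)=0$ and $(\Gamma-\Sigma)(a+b)=0$. The
matrices $\Gamma\pm\Sigma$ are triangular with positive diagonal, so $a=b=0$. This proves part (3).
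\qed

\end{document}
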